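\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\Sa{{\mathcal S}}
\def\Oa{{\mathcal O}}
\def\End{{\rm End}}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\CnN{C_n^{(N)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wenzl's algebras]{On Wenzl's algebras related to $Sp(N-1)\subset SL(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $V=\C^N$ of odd dimension, Wenzl obtained a $q$-deformation of $\End_{Sp(N-1)}(V^{\ot n})$ from a two-variable extension $C_n$ of the Hecke algebra. We give short elementary proofs of his basis theorem for $C_n$ and of the existence of the Markov trace. Neither proof uses a limit $q\to 1$ or the symplectic group. Linear independence is read off from matrix entries indexed by words with distinct letters, and the trace property follows from four partial traces. The basis theorem is obtained over every commutative ring. We also identify the classical limit by a direct calculation.
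\end{abstract}
\maketitle

Module categories over the fusion categories $SU(N)_k$ are of interest for subfactors and for conformal field theory; see \cite{EG} for their classification. One way to construct examples is to deform the centralizer algebras of a subgroup of $SL(N)$ so that they contain the Hecke algebras $H_n$ and carry a Markov trace. Wenzl did this for the orthogonal and symplectic groups in \cite{WqBrauer} and \cite{Wfusion}, and for $Sp(N-1)\subset SL(N)$, $N$ odd, in \cite{W}. In the last paper he defines algebras $C_n$ by adjoining an idempotent $e$ to $H_n$, and he proves that

(a) the two-variable algebra $C_n(p,q)$ has an explicit basis with $\sum_r h_r^2\frac{n!}{r!}\binom nr$ elements, where $h_r$ is the number of involutions in $S_r$ (\cite{W}, Theorem 3.7),

(b) for $p=q^N$ it acts on $V^{\ot n}$, with classical limit $\End_{Sp(N-1)}(V^{\ot n})$ (\cite{W}, Proposition 3.6),

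(c) the Markov trace of $H_n$ extends to a trace on $C_n$ with $tr(cg_n)=tr(c)tr(g_n)$ for $c\in C_n$ (\cite{W}, Theorem 4.4).

\noindent The purpose of this paper is to give a simpler proof of all three statements. The only earlier proof we know of is the one in \cite{W}. There (a) is deduced from (b), which in turn rests on the structure theory of $\End_{Sp(N-1)}(V^{\ot n})$, and (c) requires several nested inductions.

Our approach is as follows. We write the $R$-matrix as the flip plus a diagonal matrix, in a basis for which $e$ projects onto the sum of all basis vectors. Each relation involving $e$ can then be checked in one line. The basis in (a) is built from idempotents $e_r$, and $e_r$ changes at most $r$ letters of a word. So a matrix block in which $r$ letters have to change does not see the $e_m$ with $m<r$, and this gives linear independence by triangularity. For (c) we show that tracing out all tensor factors but the first maps the left ideal $C_ne$ to multiples of $e$. Hence $tr$ vanishes on $(1-e)C_ne$, and by transposition on $eC_n(1-e)$, which is all one needs.

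The first section contains the definition of $C_n$ and the spanning set. In the second section we prove (a) and (b), see Theorems \ref{basis} and \ref{limit}. We also obtain that the action on $V^{\ot n}$ is faithful for $N>2n$ and every $q\neq\pm1$ for which it is defined, including roots of unity. Statement (c) is Theorem \ref{markov} in the third section. The last section says which ingredients come from earlier work. No result of \cite{W} is assumed. For (a) and (c) we only use the standard basis of $H_n$ and Jimbo's $R$-matrix. For (b) we also use Weyl's description of the tensor invariants of the symplectic group.

\section{The algebras $C_n$}

\subsection{Hecke algebras} Let $R$ be a commutative ring and let $z,t\in R$. The Hecke algebra $H_n$ over $R$ has generators $g_1,\dots,g_{n-1}$, subject to the braid relations and $g_i^2=zg_i+1$. It has the standard basis $g_w$, $w\in S_n$. We write $H_{r+1,n}$ for the subalgebra generated by $g_{r+1},\dots,g_{n-1}$ and $\Sa_{n,r}$ for its standard basis. Let $\D_{n,r}$ consist of the $g_w$ for which $w$ is increasing on $\{1,\dots,r\}$ and on $\{r+1,\dots,n\}$. Factoring permutations into a shortest coset representative and an element of $S_r\times S_{n-r}$ (see \cite{Hu}, Sections 1.10 and 7.1) gives
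\begin{equation}\label{cosets}
H_n\ =\ \sum_{d\in\D_{n,r}} d\,H_{r+1,n}H_r.
\end{equation}
Here and below a product of submodules means the span of the products, and an empty product of generators is 1. The cases $r=1$ and $r=n-1$ yield
\begin{equation}\label{leftcoset}
H_n\ =\ \sum_{j=0}^{n-1} g_jg_{j-1}\cdots g_1H_{2,n},
\end{equation}
\begin{equation}\label{rightcoset}
H_n\ =\ \sum_{j=1}^{n} g_jg_{j+1}\cdots g_{n-1}H_{n-1}\ =\ H_{n-1}+H_{n-1}g_{n-1}H_{n-1}.
\end{equation}

\subsection{Generators and relations}

\begin{definition}\label{Cdef}
The $R$-algebra $C_n$ has generators $g_1,\dots,g_{n-1}$ and $e=e_1,e_2,\dots,e_n$, and the following relations:

(a) The $g_i$ satisfy the relations of $H_n$, and $eg_i=g_ie$ for $i\geq 2$.

(b) The $e_r$ are idempotents, and $e_rg_re_r=te_r+e_{r+1}$ for $1\leq r<n$.

(c) For $2\leq j<r$ we have
$$g_{j-1}(g_j-1)e_r=g_j(g_{j-1}-1)e_r,\qquad e_r(g_j-1)g_{j-1}=e_r(g_{j-1}-1)g_j.$$
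\end{definition}

We put $e_0=1$. By (a) and (b), $C_n$ is generated by $e$ and the $g_i$, the idempotent $e_r$ commutes with $H_{r+1,n}$, and $e_re_m=e_{\max(r,m)}$. There is an anti-automorphism $c\mapsto c^T$ which fixes all generators. We write $C_n(p,q)$ for the algebra over $\C(p,q)$ with
\begin{equation}\label{zt}
z=q-q^{-1},\qquad t=\frac{pz}{1+p}.
\end{equation}

\begin{remark}
1. Substituting $u_i=q-g_i$ and $e_{(r)}=e_r$, one sees that $C_n(p,q)$ is the algebra $C_{n,-}(p,q)$ of \cite{W}, Definition 2.10. The commutation relation in (a) and the second relation in (c) are tacit there; they are used in the proofs of Propositions 2.13 and 2.17 of that paper.

2. The second algebra $C_{n,+}(p,q)$ of \cite{W} is isomorphic to $C_{n,-}(-p,-q)$ via $g_i\mapsto -g_i$, $e_r\mapsto e_r$. This only changes the signs of the basis elements below. It preserves the Markov condition and, for odd $N$, the equation $p=q^N$. So it suffices to treat $C_{n,-}$.
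\end{remark}

\subsection{A spanning set} Until Theorem \ref{basis} is proved, $H_n$ also denotes the image of the Hecke algebra in $C_n$.

\begin{lemma}\label{ideal}
We have $C_n=\sum_{r=0}^nH_ne_rH_n$ and $C_ne=\sum_{r=1}^nH_ne_rH_{2,n}$.
\end{lemma}

\begin{proof}
Let $J$ be the second sum. It suffices to show that $e_rH_ne\subset J$ for all $r$. For then the first sum is a right ideal containing 1, and $C_ne\subset J=Je$.

The case $r=0$ is clear. For $r\geq1$ we only need to consider $e_rg_j\cdots g_1e$, by \eqref{leftcoset}. Factors $g_i$ with $i>r$ can be moved to the left of $e_r$, so we may assume $j\leq r$. Put $x_a=e_rg_j\cdots g_ae_a$. For $1\leq a\leq j$ we have $e_r=e_re_a$, and hence
$$x_a\ =\ e_rg_j\cdots g_{a+1}(e_ag_ae_a)\ =\ t\,e_rg_j\cdots g_{a+1}+x_{a+1}\ \in\ J+x_{a+1}.$$
As $x_{j+1}=e_re_{j+1}$ lies in $J$, so does $x_1$.
\end{proof}

Following \cite{W}, we define families $\B_r$ of elements of $H_r$ by $\B_0=\B_1=\{1\}$ and
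$$\B_{r+1}\ =\ \B_r\ \sqcup\ \bigsqcup_{j=1}^r g_jg_{j+1}\cdots g_r\B_{r-1}.$$
Their sizes $h_r$ satisfy $h_{r+1}=h_r+rh_{r-1}$. So $h_r$ is the number of involutions, or partial matchings, on $r$ points.

\begin{lemma}\label{twoterm}
(a) If $1\leq r<m\leq n$, then $H_{r+1}e_m=H_re_m+H_rg_re_m$.

(b) If $r\leq m\leq n$, then $\B_re_m$ spans $H_re_m$.
\end{lemma}

\begin{proof}
Part (a) is clear for $r=1$. For $r>1$, induction gives
$$g_rH_re_m=H_{r-1}g_re_m+H_{r-1}g_rg_{r-1}e_m,$$
and $g_rg_{r-1}e_m=(g_{r-1}g_r+g_r-g_{r-1})e_m$ by relation (c). Now (a) follows from $H_{r+1}=H_r+H_rg_rH_r$. Part (b) follows from (a) by induction on $r$, because $H_rg_r=\sum_{j=1}^r g_j\cdots g_rH_{r-1}$ by \eqref{rightcoset}.
\end{proof}

\begin{proposition}\label{span}
For $0\leq r\leq n$, let $\B(r)$ be the family of elements
$$d\,s\,b\,e_r\,(d'b')^T,\qquad d,d'\in\D_{n,r},\quad s\in\Sa_{n,r},\quad b,b'\in\B_r.$$
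Then $\B=\bigsqcup_r\B(r)$ spans $C_n$.
\end{proposition}

\begin{proof}
By \eqref{cosets} and its transpose, $H_ne_rH_n=\sum_{d,d'}dH_{r+1,n}H_re_rH_r(d')^T$. Apply Lemma \ref{twoterm}(b), its transpose, and Lemma \ref{ideal}.
\end{proof}

The products $ds$ are the $g_w$ with $w$ shortest in $wS_r$. So $\B$ is the spanning set of \cite{W}, Proposition 2.17. Its size is
\begin{equation}\label{count}
|\B|\ =\ \sum_{r=0}^n\binom nr^2(n-r)!\,h_r^2\ =\ \sum_{r=0}^nh_r^2\,\frac{n!}{r!}\binom nr.
\end{equation}

\section{Tensor product representations}

Let $K$ be a field, let $N$ be odd, and let $q\in K^\times$ with $q^N\neq-1$. We write $\CnN$ for the algebra over $K$ whose parameters are given by \eqref{zt} with $p=q^N$. Let $V=K^N$ have the basis $v_1,\dots,v_N$.

\subsection{Checking the relations} Let $P$ be the flip on $V\ot V$, and put $G=P+\Theta$, where
$$\Theta(v_i\ot v_j)=\theta_{ij}\,v_i\ot v_j,\qquad
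\theta_{ij}=\begin{cases}0&\text{if } i<j,\\ q-1&\text{if } i=j,\\ z&\text{if } i>j.\end{cases}$$
This is Jimbo's $R$-matrix \cite{Ji}: its copies $G_i$, acting on the factors $i$ and $i+1$ of $V^{\ot n}$, satisfy the relations of $H_n$. The nonzero scalars $\mu_i=(-q)^{i-1}(1+q)/(1+q^N)$ satisfy
\begin{equation}\label{mu}
\sum_i\mu_i=1\qquad\text{and}\qquad\sum_i\mu_i\theta_{ij}=t\quad\text{for all }j.
\end{equation}
Indeed, the first sum is geometric. The second is $(q-1)\mu_N=t$ for $j=N$, and it does not depend on $j$ because $(q-1)\mu_j+z\mu_{j+1}=(q-1)\mu_{j+1}$.

We define a bilinear form by $\langle v_i,v_j\rangle=\mu_i\delta_{ij}$ and extend it multiplicatively to tensor powers. Let
$$v_o=v_1+\dots+v_N,\qquad Ex=\langle v_o,x\rangle v_o.$$
By \eqref{mu}, $E$ is an idempotent of rank one. The operators $P$, $\Theta$ and $E$ are self-adjoint.

\begin{lemma}\label{rep}
The assignment $g_i\mapsto G_i$, $e_r\mapsto E^{\ot r}\ot1$ defines a representation $\Phi$ of $\CnN$ on $V^{\ot n}$, and $\Phi(c^T)$ is the adjoint of $\Phi(c)$.
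\end{lemma}

\begin{proof}
Relation (a) is clear. We have $(E\ot1)P(E\ot1)=E\ot E$ as $E$ has rank one, and $(E\ot1)\Theta(E\ot1)=t\,E\ot1$ by \eqref{mu}. This gives (b). The vector $\xi=v_o^{\ot3}$ is fixed by the flips. Writing $\Theta_{ab}$ for $\Theta$ acting on the factors $a$ and $b$, we get
$$G_1(G_2-1)\xi=G_1\Theta_{23}\xi=(\Theta_{13}+\Theta_{12}\Theta_{23})\xi=G_2\Theta_{12}\xi=G_2(G_1-1)\xi.$$
This gives the first relation in (c), and the second is its adjoint. The last claim holds because it holds for the generators.
\end{proof}

We will often omit $\Phi$ from the notation.

\subsection{Words with distinct letters} We call $v_{y_1}\ot\dots\ot v_{y_m}$ a word with letters $y_1,\dots,y_m$. For $A\subset\{1,\dots,N\}$, let $V_A\subset V^{\ot|A|}$ be the span of the words in which each letter of $A$ occurs once, and let $\sigma_A$ be the sum of these words. The Hecke algebra only rearranges letters. So $V_A$ is an $H_{|A|}$-module, and the coordinate projection $\pi_A$ onto it is a module map. If $|A|=|A'|$, the increasing bijection $A\to A'$ induces a module isomorphism which maps $\sigma_A$ to $\sigma_{A'}$.

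If $y_i<y_{i+1}$, then $g_i$ just interchanges these two letters. Following a reduced expression of $w$, we obtain the rule
\begin{equation}\label{rule}
\text{$g_w$ acts on $y$ as the permutation $w$ if $y_i<y_j$ for all inversions $(i,j)$ of $w$.}
\end{equation}
Here an inversion is a pair $i<j$ with $w(i)>w(j)$.

\begin{lemma}\label{sigma}
If $z\neq0$, the vectors $b\sigma_A$, $b\in\B_{|A|}$, are linearly independent.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the cases $|A|\leq1$ being trivial. We may take $A=\{1,\dots,r+1\}$. Suppose that $a+\sum_{j=1}^rg_j\cdots g_rb_j$ kills $\sigma_A$, where $a$ is a linear combination of $\B_r$ and the $b_j$ are linear combinations of $\B_{r-1}$. With $h=\sum_jg_j\cdots g_{r-1}b_j\in H_r$, this reads
$$(a+h)\sigma_A+h(g_r-1)\sigma_A=0.$$
The vector $(g_r-1)\sigma_A$ is $z$ times the sum of those words in $V_A$ whose last two letters decrease. As $H_r$ does not move the last letter, we can sort the equation by that letter.

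The last letter $r+1$ gives $(a+h)\sigma_{\{1,\dots,r\}}=0$. Hence $a+h$ kills $\sigma_{A'}$ for every set $A'$ with $r$ elements. The last letter $r$ now gives
$$0\ =\ h(\sigma_{\{1,\dots,r-1\}}\ot v_{r+1})\ =\ \sum_{j=1}^r g_j\cdots g_{r-1}(b_j\sigma_{\{1,\dots,r-1\}}\ot v_{r+1}).$$
By \eqref{rule}, the $j$-th summand is $b_j\sigma_{\{1,\dots,r-1\}}$ with the letter $r+1$ inserted in position $j$. So each summand vanishes, and all coefficients of the $b_j$ are zero by induction. Then $a\sigma_{\{1,\dots,r\}}=0$, and the coefficients of $a$ are zero as well.
\end{proof}

\begin{proposition}\label{indep}
If $z\neq0$ and $N>2n$, the operators $\Phi(c)$, $c\in\B$, are linearly independent.
\end{proposition}

\begin{proof}
Given a nontrivial linear relation, let $r$ be maximal such that a member of $\B(r)$ occurs in it. Put
$$A=\{1,\dots,r\},\qquad A'=\{r+1,\dots,2r\},\qquad Z=\{2r+1,\dots,n+r\}.$$
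For $c\in\CnN$, let $\kappa(c)$ be the block $\pi_{A\cup Z}\Phi(c):V_{A'\cup Z}\to V_{A\cup Z}$. We regard it as an element of $V_{A\cup Z}\ot V_{A'\cup Z}$, with $x\ot x'$ standing for the map $\langle x',\cdot\rangle x$. Then
$$\kappa(h\,c\,(h')^T)=(h\ot h')\kappa(c)\qquad\text{for }h,h'\in H_n.$$

The operator $e_m$ only changes the first $m$ letters of a word, and in our block all $r$ letters of $A'$ have to be changed. Hence $\kappa(e_m)=0$ for $m<r$, and $\kappa$ kills $\B(m)$. For the same reason, $\kappa(e_r)$ is nonzero only on words $x\ot y$ with $x\in V_{A'}$ and $y\in V_Z$. It maps such a word to $\langle\sigma_{A'},x\rangle\,\sigma_A\ot y$. With $\gamma=\prod_{i\in Z}\mu_i^{-1}$ and $y$ running over the words of $V_Z$, it follows that
$$\kappa\big(dsb\,e_r(d'b')^T\big)\ =\ \gamma\sum_y\ d(b\sigma_A\ot sy)\ \ot\ d'(b'\sigma_{A'}\ot y).$$

The letters of $Z$ are larger than all others, so $d$ and $d'$ act here as permutations, by \eqref{rule}. They are determined by the positions of the letters of $Z$ in any pair of words which occurs. So the relation splits into one relation for each pair $(d,d')$, from which we can cancel $d\ot d'$. In each of these, keep only the terms whose last tensor factor is the increasing word $y_0$ of $V_Z$. This leaves a relation, with the same coefficients, among the vectors
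$$b\sigma_A\ot sy_0\ot b'\sigma_{A'},\qquad b,b'\in\B_r,\quad s\in\Sa_{n,r}.$$
The $sy_0$ are distinct words by \eqref{rule}. By Lemma \ref{sigma} these vectors are therefore independent, which contradicts the choice of $r$.
\end{proof}

\subsection{A basis for $C_n$}

\begin{theorem}\label{basis}
For every commutative ring $R$ and all $z,t\in R$, the family $\B$ is a basis of $C_n$. In particular,
$$\dim C_n(p,q)\ =\ \sum_{r=0}^nh_r^2\,\frac{n!}{r!}\binom nr.$$
The representation $\Phi$ of $\CnN$ is faithful if $N>2n$ and $q\neq\pm1$.
\end{theorem}

\begin{proof}
The last statement follows from Propositions \ref{span} and \ref{indep}. As presentations are compatible with change of scalars, it remains to show independence when $R$ is the polynomial ring $\Z[z,t]$. Let $\sum_{c\in\B}f_c(z,t)\,c=0$. Proposition \ref{indep} for $K=\Q(q)$ shows that $f_c(q-q^{-1},t)$ vanishes at $t=(q-q^{-1})q^N/(1+q^N)$ for all odd $N>2n$. These are infinitely many values of $t$, and $q-q^{-1}$ is transcendental over $\Q$. Hence $f_c=0$.
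\end{proof}

The basis of $C_n$ contains the standard basis of $H_n$ and is contained in the basis of $C_{n+1}$. So we have inclusions $H_n\subset C_n\subset C_{n+1}$.

\subsection{The classical limit} This subsection is not needed for Theorems \ref{basis} and \ref{markov}. Let $K=\C(q)$. Then $\Phi(\CnN)$ contains $\Phi(H_n)$, which is $\End_{U_q\mathfrak{sl}_N}(V^{\ot n})$ by \cite{Ji}. Let $\Oa\subset K$ be the ring of functions without a pole at $q=1$. As in \cite{W}, Definition 2.12, the limit is taken in the $\Oa$-algebra $L_n$ generated by the images under $\Phi$ of $e$, the $g_i$, and
$$\frac{(q-g_i)e_r}{q-1},\qquad\frac{e_r(q-g_i)}{q-1},\qquad 1\leq i<r\leq n.$$
These matrices have entries in $\Oa$, since the $\mu_i$ are units of $\Oa$ and
\begin{equation}\label{omega}
\frac{q-G}{q-1}\,v_o^{\ot2}\ =\ \sum_{i<j}(v_i\ot v_j-q^{-1}v_j\ot v_i).
\end{equation}

We now evaluate at $q=1$, so that $V=\C^N$, $G=P$ and $\mu_i=(-1)^{i-1}$. The vector \eqref{omega} becomes $\omega=\sum\ep_{ij}v_i\ot v_j$ with $\ep_{ij}={\rm sgn}(j-i)$. Put $\beta(x,y)=\langle\omega,x\ot y\rangle$ and $V'=\ker E$.

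\begin{lemma}\label{form}
The alternating form $\beta$ has kernel $\C v_o$, and $\omega\in V'\ot V'$ is the tensor dual to its restriction to $V'$.
\end{lemma}

\begin{proof}
As $N$ is odd, $\sum_j\mu_j\ep_{ij}=0$ for all $i$. So $\omega\in V'\ot V'$, and $v_o$ is in the kernel of $\beta$. Multiply the identity $\ep_{ij}\ep_{jl}+\ep_{jl}\ep_{li}+\ep_{li}\ep_{ij}=\delta_{ij}\delta_{jl}-1$ by $\mu_i\mu_j$ and sum over $j$. The result is $\sum_j\beta(v_i,v_j)\ep_{jl}=\delta_{il}-\mu_i$. This says that $(\beta\ot1)(x\ot\omega)=(1-E)x$ for all $x\in V$, which proves both claims.
\end{proof}

We let $Sp(N-1)=Sp(V',\beta)$ act on $V=V'\oplus\C v_o$, fixing $v_o$. Its invariants in $(V')^{\ot m}$ are spanned by the tensors which carry a copy of $\omega$ on each pair of a perfect matching of the $m$ factors, and these tensors are independent if $m\leq N-1$ (\cite{Weyl}, Chapter VI, Section 1).

\begin{theorem}\label{limit}
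Evaluation at $q=1$ maps $L_n$ onto $\End_{Sp(N-1)}(V^{\ot n})$. If $N>2n$, then $L_n$ is a free $\Oa$-module with
$$\C(q)\ot_\Oa L_n\cong\CnN\qquad\text{and}\qquad L_n/(q-1)L_n\cong\End_{Sp(N-1)}(V^{\ot n}).$$
\end{theorem}

\begin{proof}
Let $F=\langle v_o^{\ot2},\cdot\rangle\,\omega$, with adjoint $F^*$. The image of $L_n$ is generated by the permutations and by $E$, $F$ and $F^*$ acting on arbitrary factors. All of these commute with $Sp(N-1)$.

Conversely, decompose each factor as $V'\oplus\C v_o$ and identify $V'$ with its dual via $\beta$. By Weyl's theorem, $\End_{Sp(N-1)}(V^{\ot n})$ is spanned by operators indexed by the partial matchings of $n$ inputs and $n$ outputs. A pair of outputs carries $\omega$, a pair of inputs carries $\beta$, and a mixed pair carries $1-E$. An unmatched output carries $v_o$, and an unmatched input carries $\langle v_o,\cdot\rangle$. Up to permutations on both sides, such an operator is
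$$\big(F^{\ot a}\ot E^{\ot r-2a}\big)\big((F^*)^{\ot b}\ot E^{\ot r-2b}\big)\ \ot\ (1-E)^{\ot n-r}.$$
This proves surjectivity.

If $N>2n$, these operators are independent, and there are $\binom nr^2(n-r)!\,h_r^2$ of them with $n-r$ mixed pairs. So the centralizer has dimension $|\B|$ by \eqref{count}. On the other hand, $L_n$ is a submodule of a finitely generated free module over the principal ideal domain $\Oa$, and it spans $\Phi(\CnN)\cong\CnN$ over $\C(q)$. Hence it is free of rank $|\B|$, and the second claim follows.
\end{proof}

\section{Markov traces}

We return to an arbitrary field $K$. Let $D={\rm diag}(\rho_j)$ with $\rho_j=q^{N+1-2j}$, and assume that $[N]=\sum_j\rho_j$ is nonzero. As in \cite{W}, we consider the functional
$$tr(c)\ =\ [N]^{-n}\,Tr(\Phi(c)D^{\ot n}),\qquad c\in\CnN.$$
The matrix $D^{\ot n}$ is self-adjoint and commutes with the $G_i$. Hence
\begin{equation}\label{easy}
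tr(c^T)=tr(c)\qquad\text{and}\qquad tr(hc)=tr(ch)\quad\text{for }h\in H_n.
\end{equation}

\subsection{Partial traces} Define $\E:\End(V^{\ot n})\to\End(V^{\ot n-1})$ by $\E(X\ot Y)=Tr(YD)X$ for $Y\in\End(V)$. It is a map of $\End(V^{\ot n-1})$-bimodules, and $tr(c)=[N]^{-n}\E^n(c)$.

\begin{lemma}\label{partial}
For $a,b\in H_{n-1}$ and $0\leq r<n$ we have
\begin{align*}
\E(ae_r)&=[N]\,ae_r,&\E(ag_{n-1}be_r)&=p\,abe_r,\\
\E(ae_n)&=ae_{n-1},&\E(ag_{n-1}e_n)&=(1+t)\,ae_{n-1},
\end{align*}
where $n\geq2$ in the right column. Consequently $\E^{n-1}(H_ne_r)\subset KE$ for $1\leq r\leq n$.
\end{lemma}

\begin{proof}
The first formula is clear. The matrix $\E(G)=D+\E(\Theta)$ is diagonal, with entries $q\rho_i+z\sum_{j<i}\rho_j=q^N$. This gives the second formula. The diagonal entries of $ED$ are $\mu_j\rho_j=\mu_{N+1-j}$. So $Tr(ED)=1$, which gives the third. As $\theta_{ij}=\theta_{N+1-j,\,N+1-i}$, we also get $\sum_j\theta_{ij}\mu_j\rho_j=t$ from \eqref{mu}. Hence
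$$\E(G(E\ot E))=\E((1+\Theta)(E\ot E))=(1+t)E,$$
which gives the fourth.

Let $n\geq2$. The arguments of $\E$ in the first row span $H_ne_r$ by \eqref{rightcoset}, and those in the second row span $H_ne_n$ by Lemma \ref{twoterm}(a). So $\E$ maps $H_ne_r$ into $H_{n-1}e_{\min(r,n-1)}$. For $r\geq1$ we arrive in $H_1e_1=KE$ after $n-1$ steps.
\end{proof}

\subsection{The trace property}

\begin{theorem}\label{markov}
The functional $tr$ is a normalized trace on $\CnN$, compatible with the inclusions $\CnN\subset C_{n+1}^{(N)}$. It satisfies $tr(e_r)=[N]^{-r}$, $tr(g_n)=p/[N]$ and
$$tr(cg_n)=tr(c)\,tr(g_n)\qquad\text{for all }c\in\CnN.$$
In particular, it extends the Markov trace of $H_n$. There is a trace with the same properties on $C_n(p,q)$, where $[N]$ is read as $(p-p^{-1})/z$.
\end{theorem}

\begin{proof}
Compatibility, the stated values and the Markov condition follow from $\E(1)=[N]$, $\E(g_n)=p$, $Tr(ED)=1$ and the bimodule property. By \eqref{easy}, the trace property only has to be checked for the generator $e$. Let $h\in H_n$, $h'\in H_{2,n}$ and $r\geq1$. As $h'$ commutes with $e$, we get from \eqref{easy} and Lemma \ref{partial} that
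$$tr\big((1-e)he_rh'\big)=tr\big((1-e)h'he_r\big)=[N]^{-n}\,\E\big((1-E)\,\E^{n-1}(h'he_r)\big)=0.$$
By Lemma \ref{ideal}, this means that $tr(ce)=tr(ece)$ for all $c$. Applying this to $c^T$ and transposing, we get $tr(ec)=tr(ece)$. Hence $tr(ce)=tr(ec)$.

For the last statement, take $K=\Q(q)$. The trace of a member $he_rh'$ of $\B$ equals $tr(h'he_r)$, and it is computed by the recursion in Lemma \ref{partial}. The rewriting in each step can be done over $\Z[z,t]$. So the result is $[N]^{-n}$ times an integer polynomial in $z$, $t$, $p$ and $[N]$ which does not depend on $N$. We use these expressions to define $tr$ on the basis $\B$ of $C_n(p,q)$. On basis elements, each asserted property is an identity in $\Z[p^{\pm1},q^{\pm1},(p^2-1)^{-1},(q^2-1)^{-1}]$. It holds at $p=q^N$ for all odd $N$, and therefore it holds identically.
\end{proof}

\section{Conclusions}

\subsection{Earlier work} The algebras $C_n$, the set $\B$, the functional $tr$ and the statements (a)--(c) are due to Wenzl \cite{W}. So is the representation $\Phi$, up to reversing and rescaling the basis of $V$, and so is the passage from $p=q^N$ to generic $p$. Our first section is a shortened form of his spanning argument (\cite{W}, Proposition 2.13 and Lemma 2.15).

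Testing operators on tensors with distinct indices is a classical device for symmetric groups and Brauer algebras, see \cite{Brauer} and \cite{Weyl}. Lemma \ref{sigma} is close in spirit to the Gelfand model of $S_n$ which Reiner, Saliola and Welker \cite{RSW} obtain by comparing letters in disjoint pairs of positions. The partial matchings in Theorem \ref{limit} are the diagrams of the rook-Brauer algebra, see \cite{dH} for the orthogonal case. Computing a Markov trace by removing one strand at a time goes back to Jones and Ocneanu, see \cite{Jo}.

\subsection{Comparison of the proofs} The lower bound for $\dim C_n$ in \cite{W} uses a formula for the multiplicities of the simple $Sp(N-1)$-modules in $V^{\ot n}$ and a limit $q\to1$ with additional generators. It also uses a generation theorem for the centralizer, proved from the Jones basic construction, Brauer's theorem and the representations of the Weyl group of type $B_n$. Lemma \ref{sigma} and Proposition \ref{indep} replace all of this.

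The trace property in \cite{W} uses a second representation with $q$ inverted, the automorphism $g_i\mapsto g_{n-i}$, the isomorphism $e_rC_ne_r\cong C_{n-r}$, and inductions on $n$ and along a chain of ideals. Lemma \ref{partial} and the first paragraph of the proof of Theorem \ref{markov} replace these.

\subsection{Semisimplicity} The construction of module categories proposed in \cite{W} also requires the quotient of $\CnN$ by the radical of $tr$ to be semisimple at roots of unity. This is stated there as an expectation, and we do not address it. Goodman and Wenzl \cite{GW} recently derived semisimplicity criteria for the $q$-Brauer algebras from the Markov trace and a cellular structure. It would be interesting to know whether their method applies to the integral form of $C_n$ given by Theorem \ref{basis}.

\end{document}
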